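# A short proof of the membrane limit for cohesive fracture under determinant constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** Melillo and Reggiani computed the Γ-limit of thin elastic bodies with a jump-dependent fracture energy, under either of the constraints $\det\nabla u>0$ and $\det\nabla u=1$. We give one short proof for both constraints. We thicken discontinuous piecewise affine maps directly: a fold becomes an explicit hinge, a crack becomes a tilted plane, and a small cylinder is cut out at each vertex. The proof uses no approximation by immersions and no diffeomorphisms of the cracked domain.

## 1. Introduction

### 1.1 The theorem

Let $\Sigma\subset\mathbb R^2$ be a bounded open set with Lipschitz boundary, let $1<p<\infty$, and put $\Sigma_\rho=\Sigma\times(-\rho/2,\rho/2)$. We identify $\mathbb R^2$ with $\mathbb R^2\times\{0\}$, and the subscript $\alpha$ denotes the first two components. Matrices carry the Frobenius norm, and $C$ denotes large constants. We use the following hypotheses.

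**(W)** There is an interval $I$ with $1\in I\subset(0,\infty)$ such that $W:\mathbb R^{3\times3}\to[0,\infty]$ is finite and continuous on $\mathcal D=\{F:\det F\in I\}$, and is $+\infty$ elsewhere. Moreover,
$$W(F)\ge C^{-1}|F|^p-C\ \text{ for all }F,\qquad W(F)\le C(1+|F|^p)\ \text{ if }\det F=1 .$$

**(S1)** The function $\psi:(\mathbb R^3\setminus\{0\})\times\mathbb S^2\to[0,\infty)$ is upper semicontinuous, $\psi(z,\nu)=\psi(-z,-\nu)$, and
$$C^{-1}\le\psi(z,\nu)\le C(1+|z|),\qquad \psi(z,\nu)\le C\psi(z',\nu)\ \text{ if }|z|\le|z'| .$$

**(S2)** We have $\psi(z,\nu)\le\psi(z',\nu)$ if $C|z|\le|z'|$. There is a continuous nondecreasing $\sigma$ with $\sigma(0)=0$ such that
$$|\psi(z,\nu)-\psi(z',\nu)|\le\sigma(|z-z'|)\big(\psi(z,\nu)+\psi(z',\nu)\big).$$

We extend $\psi$ to be positively 1-homogeneous in $\nu$. For convenience we also set $\psi(0,\nu)=C|\nu|$, which preserves upper semicontinuity and changes no energy.

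For $u\in GSBV^p(\Sigma_1;\mathbb R^3)$ let
$$\mathcal F_\rho(u)=\int_{\Sigma_1}W\big(\nabla_\alpha u\,\big|\,\rho^{-1}\partial_3u\big)+\int_{J_u}\psi\big([u],(\nu_\alpha,\rho^{-1}\nu_3)\big)\,d\mathcal H^2,$$
where $\nu=\nu_u$. In terms of $v(x,\rho x_3)=u(x,x_3)$, this is
$$\mathcal F_\rho(u)=\frac1\rho\int_{\Sigma_\rho}W(\nabla v)+\frac1\rho\int_{J_v}\psi([v],\nu_v)\,d\mathcal H^2. \tag{1}$$

For $A\in\mathbb R^{3\times2}$ and $\nu\in\mathbb S^1$, the reduced densities are
$$W_0(A)=\inf_{\xi\in\mathbb R^3}W(A|\xi),\qquad \psi_0(z,\nu)=\inf_{\zeta\in\mathbb R}\psi(z,(\nu,\zeta)).$$
With $B$ the unit disc, the quasiconvex envelope of a function $V$ is
$$\mathcal QV(A)=\inf\Big\{\frac1{|B|}\int_BV(A+\nabla\varphi):\varphi\in W^{1,\infty}_0(B;\mathbb R^3)\Big\}.$$

Let $u_{z,\nu}=z\,1_{\{x\cdot\nu>0\}}$, and let $Q_\nu$ be the centred open unit square with a side normal to $\nu$. A *competitor* for $(z,\nu)$ is a piecewise constant map $w$ on $Q_\nu$ (that is, $w\in SBV^p$ and $\nabla w=0$) which equals $u_{z,\nu}$ near $\partial Q_\nu$. For a surface density $g$ put
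$$\hat g(z,\nu)=\inf\Big\{\int_{J_w}g([w],\nu_w)\,d\mathcal H^1: w\text{ is a competitor for }(z,\nu)\Big\}\le g(z,\nu).$$
The density $g$ is *BV-elliptic* if $\hat g=g$. The largest BV-elliptic function below $g$ is denoted by $\mathcal Bg$.

For $u\in GSBV^p(\Sigma;\mathbb R^3)$ set
$$S(u)=\int_{J_u}\psi_0([u],\nu_u)\,d\mathcal H^1,\qquad E(u)=\int_\Sigma\mathcal QW_0(\nabla u)+S(u),$$
$$\mathcal G_0(u)=\int_\Sigma\mathcal QW_0(\nabla u)+\int_{J_u}\mathcal B\psi_0([u],\nu_u)\,d\mathcal H^1 .$$
Maps on $\Sigma$ are identified with maps on $\Sigma_1$ independent of $x_3$. Each functional is $+\infty$ on all other measurable maps $\Sigma_1\to\mathbb R^3$. The topology is always that of convergence in measure, and $\overline E$ is the lower semicontinuous envelope of $E$.

**Theorem 1.** *Assume (W) and (S1).*

*(a) $\mathcal F_\rho$ Γ-converges to $\overline E$ as $\rho\to0$.*

*(b) If (S2) also holds, then $\overline E=\mathcal G_0$. Hence $\mathcal F_\rho$ Γ-converges to $\mathcal G_0$.*

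This contains both main results of Melillo and Reggiani [MR, Theorems 4.14 and 5.6]. Their orientation-preserving hypotheses imply (W) with $I=(0,\infty)$, and their incompressible hypotheses imply (W) with $I=\{1\}$. Their conditions $(B_3)$–$(B_5)$, together with $(B_2)$ for a single normal, imply (S1). Their $(B_1)$ and $(B_2)$ give (S2).

We read $(B_1)$ and $(B_2)$ as in [CDSZ]: the modulus $\sigma$ is nondecreasing, and neither $\sigma$ nor the constant depends on $\nu$. This is how they are used in [MR, Lemma 4.3 and Theorem A.5]. The printed wording in [MR] puts "for every $\nu$" first and calls $\sigma$ decreasing. Taken literally, this forces $\sigma=0$, a case that Theorem 1 covers. Part (a) holds under any reading. Section 6 shows that the limit need not be $\mathcal G_0$ if $\sigma$ may depend on $\nu$.

### 1.2 Previous results and what is new

Without a determinant constraint, the limit was found by Braides and Fonseca [BF]. Without fracture, the constraint $\det>0$ was treated by Anza Hafsa and Mandallena [AM2], building on work of Ben Belgacem [BB]. The constraint $\det=1$ was treated by Trabelsi [T] and by Conti and Dolzmann [CD]. A recent Young measure version of the fracture-free limit is given in [NPP]; it also uses approximation by immersions. Almi, Reggiani and Solombrino [ARS] treated Griffith's surface energy with $\det>0$.

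To our knowledge, [MR] contains the only earlier proof for jump-dependent energies under these constraints. Its upper bound relies on:

- the Gromov–Eliashberg approximation by immersions, through [ARS];
- maps that open the cracks, smoothed by convolution with variable kernels;
- a smooth selection of almost optimal third columns;
- diffeomorphisms that rotate the cracks, with a volume correction;
- an iterated lamination argument.

The two constraints require separate constructions there.

The new contribution here is the proof, which uses none of these tools. It rests on the observation that a piecewise affine map need not be made locally injective before it is thickened. Any fold can be bridged in a strip of width $O(\rho)$ (Lemma 3). Any vertex can be cut out by a crack of area $O(\rho^2)$. By (1), both operations cost $O(\rho)$ (Proposition 4). As by-products, any interval $I\ni1$ of positive determinants is allowed, the upper bound on $W$ is needed only on $SL(3)$, and the Γ-limit exists without (S2).

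Several ideas are borrowed. Lemma 2 adapts arguments of Fonseca [F] and of Anza Hafsa and Mandallena [AM1]. Correcting the determinant by reparametrising the thickness variable is due to [CD]. Rounding folds is familiar from origami constructions such as [CM]. The lower bound is the slicing argument of [BF] and [MR].

### 1.3 Quoted results

We quote three published results, in the special cases we need. None involves a determinant constraint or a thin domain, and all three are also used in [MR]. The third is needed only for part (b).

**(Q)** [Da, Theorem 6.9 and Proposition 2.32]. If $V$ is Borel and $0\le V(A)\le C(1+|A|^p)$, then $\mathcal QV$ is quasiconvex and
$$|\mathcal QV(A)-\mathcal QV(A')|\le C(1+|A|^{p-1}+|A'|^{p-1})|A-A'|.$$

**(D)** [CT, Theorem 3.1]. Let $\Omega$ be an open square and $u\in SBV^p\cap L^\infty(\Omega;\mathbb R^3)$. There are $w_k\in SBV^p(\Omega;\mathbb R^3)$ with the following properties.

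- Up to an $\mathcal H^1$-null set, $J_{w_k}$ equals $\Omega\cap K_k$, where $K_k$ is a finite union of closed segments, and $w_k\in W^{2,\infty}(\Omega\setminus K_k)$.
- $w_k\to u$ in $L^1$ and $\nabla w_k\to\nabla u$ in $L^p$.
- For every open $\omega\Subset\Omega$ and every upper semicontinuous $g:\mathbb R^3\times\mathbb S^1\to[0,\infty)$ with $g(z,\nu)=g(-z,-\nu)$,
$$\limsup_k\int_{J_{w_k}\cap\overline\omega}g([w_k],\nu_{w_k})\,d\mathcal H^1\le\int_{J_u\cap\overline\omega}g([u],\nu_u)\,d\mathcal H^1 .$$

**(R)** [CDSZ, Remark 3.7 and Theorem 3.8, for a constant sequence]. Let $f$ be quasiconvex, with $C^{-1}|A|^p\le f(A)\le C(1+|A|^p)$ and
$$|f(A)-f(A')|\le C|A-A'|\,(1+f(A)+f(A')).$$
Let $g$ satisfy (S1) and (S2) with $\mathbb S^1$ in place of $\mathbb S^2$. On any bounded open $\omega\subset\mathbb R^2$, the lower semicontinuous envelope of $\int_\omega f(\nabla u)+\int_{J_u}g([u],\nu_u)$ is $\int_\omega f(\nabla u)+\int_{J_u}\hat g([u],\nu_u)$. Both functionals are $+\infty$ outside $GSBV^p$.

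We also use the basic calculus of $(G)SBV$ functions [AFP]. Fix a 1-Lipschitz $\Theta\in C_c^1(\mathbb R^3;\mathbb R^3)$ that equals the identity near $0$, and set $\Theta_k(z)=k\Theta(z/k)$. If $u\in GSBV^p$, then $\Theta_k(u)\in SBV^p\cap L^\infty$. Up to a null set, $\Theta_k(u)$ jumps only on $J_u$, where its traces are $\Theta_k(u^\pm)$.

## 2. The bulk envelope

For a disc or square $\omega$, let $P(\omega)$ be the set of continuous maps $\mathbb R^2\to\mathbb R^3$ that vanish outside $\omega$ and are affine on each of finitely many triangles covering their support.

Let $\varphi$ be a Lipschitz map vanishing outside $\omega$, and let $U$ be a bounded open set. By Vitali's theorem, $U$ is covered up to a null set by disjoint sets $x_i+r_i\omega\subset U$, with all $r_i$ as small as we wish. To *fill $U$ with $\varphi$* means to add the map
$$\sum_i r_i\,\varphi\big((x-x_i)/r_i\big).$$
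This map is Lipschitz, and its gradient has the same distribution in $U$ as $\nabla\varphi$ has in $\omega$. In a *finite filling* we keep finitely many terms, leaving an unfilled set of arbitrarily small area.

**Lemma 2.** *The function $\mathcal QW_0$ is quasiconvex, satisfies the estimate in (Q), and*
$$C^{-1}|A|^p-C\le\mathcal QW_0(A)\le C(1+|A|^p).$$
*If $A$ has rank two, then*
$$\mathcal QW_0(A)=Z(A):=\inf_{\varphi\in P(B)}\frac1{|B|}\int_BW_0(A+\nabla\varphi).$$

*Proof.* Put $\operatorname{Jac}A=|Ae_1\wedge Ae_2|=\sqrt{\det A^TA}$. If $\operatorname{Jac}A>0$, then $\xi=(Ae_1\wedge Ae_2)/(\operatorname{Jac}A)^2$ satisfies $\det(A|\xi)=1$. Hence $W_0$ is finite exactly on the matrices of rank two, and
$$W_0(A)\le C(1+|A|^p)\quad\text{if }\operatorname{Jac}A\ge1. \tag{2}$$
Also, $W_0$ is upper semicontinuous. Indeed, let $(A|\xi)\in\mathcal D$ and $A_k\to A$, and set $\xi_k=\xi\det(A|\xi)/\det(A_k|\xi)$. Then $(A_k|\xi_k)\to(A|\xi)$ within $\mathcal D$.

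We treat two cases together. Either $H=\mathcal QW_0$ and all matrices are called *admissible*, or $H=Z$ and *admissible* means of rank two. In both cases $\mathcal QW_0\le H\le W_0$.

*Step 1.* If $\varphi\in P(\omega)$, and $A$ and the finitely many values of $A+\nabla\varphi$ are admissible, then
$$H(A)\le\frac1{|\omega|}\int_\omega H(A+\nabla\varphi). \tag{3}$$
To see this, start from $x\mapsto Ax$ and fill $B$ with $\varphi$. Then fill each affine piece, of gradient $A'$ say, with a fixed almost optimal map for $H(A')$. If $H=Z$, use finite fillings at both stages. The error is arbitrarily small because $W_0(A)$ and all the values $W_0(A')$ are then finite.

*Step 2.* Let $A$ be admissible. Choose orthonormal coordinates in which $A^TA$ is diagonal, and a unit vector $n$ orthogonal to the range of $A$. Consider the pyramid $\varphi(x)=(1-|x_1|-|x_2|)_+\,n$. On its square base, $A'=A+\nabla\varphi$ satisfies $A'^TA'=A^TA+\eta\otimes\eta$ with $\eta=(\pm1,\pm1)$. Therefore
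$$|A'|^2=|A|^2+2,\qquad(\operatorname{Jac}A')^2=(\operatorname{Jac}A)^2+|A|^2 .$$
In particular $A'$ is admissible. Repeating this for each $A'$ gives matrices $A''$ with $|A''|^2=|A|^2+4$ and $(\operatorname{Jac}A'')^2\ge2$. By (2) and two applications of (3), $H(A)\le M(1+|A|^p)$ for a fixed $M$. Thus, on admissible matrices,
$$H\le V:=\min\{W_0,\ M(1+|\cdot|^p)\}.$$

*Step 3.* Let $A$ be admissible. By (3),
$$H(A)\le\frac1{|B|}\int_BV(A+\nabla\varphi)$$
for all $\varphi\in P(B)$ such that $A+\nabla\varphi$ is admissible a.e. These maps are dense in $W^{1,p}_0(B;\mathbb R^3)$. Indeed, $P(B)$ is dense, and if $A$ has rank two and $\varphi\in P(B)$, then $A+\lambda\nabla\varphi$ has rank two a.e. for all but finitely many $\lambda$.

Since $V$ is upper semicontinuous with $p$-growth, Fatou's lemma shows that the right-hand side is upper semicontinuous in $\varphi\in W^{1,p}$. Hence
$$H(A)\le\mathcal QV(A)\le\mathcal QW_0(A)\le H(A).$$
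So $\mathcal QW_0=\mathcal QV$ everywhere, and $Z=\mathcal QW_0$ on matrices of rank two. Now apply (Q). The lower bound follows from (W) and Jensen's inequality. ∎

## 3. The hinge

**Lemma 3.** *Let $\nu,\tau$ be an orthonormal basis of $\mathbb R^2$, and let $F_\pm\in\mathcal D$ satisfy $F_+\tau=F_-\tau$. Then there are $L>0$ and a smooth map $h:\mathbb R^2\times[-\frac12,\frac12]\to\mathbb R^3$ such that $\nabla h$ takes values in a compact subset of $\mathcal D$ and*
$$h(y)=F_\pm y\quad\text{for }\pm y\cdot\nu\ge L .$$

*Proof.* After a rotation about $e_3$ we may assume $\nu=e_1$ and $F_\pm=(a_\pm|t|\xi_\pm)$. Write $\langle a,b\rangle=\det(a|t|b)$.

*The middle curve.* Since $a_\pm\wedge t\ne0$, every $c\in\mathbb R^3$ outside two planes satisfies $\langle a_-,c\rangle\neq0$ and $\langle a_--c,a_+\rangle\ne0$. Fix such a $c$. Any two consecutive vectors $a,a'$ in the list
$$a_-,\qquad a_-+c,\qquad a_--c,\qquad a_+$$
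satisfy $\langle a,a'\rangle\ne0$, so the segment $[a,a']$ misses the line $\mathbb Rt$.

Let $\gamma_0$ be the polygonal curve with $\gamma_0(0)=0$ whose velocity takes these four values on $(-\infty,-2)$, $(-2,-1)$, $(-1,0)$ and $(0,\infty)$. Mollify it with an even nonnegative kernel supported in $(-\frac12,\frac12)$. The resulting smooth curve $\gamma$ has its velocity in the three segments above. Thus
$$\gamma'\wedge t\ne0\ \text{ everywhere},\qquad\gamma(s)=s\,a_\pm\ \text{ for }\pm s\ge3 .$$

*The transverse direction.* Take $\chi\in C_c^\infty((-4,4);[0,1])$ with $\chi=1$ on $[-3,3]$, and set
$$b=\chi\,\frac{\gamma'\wedge t}{|\gamma'\wedge t|^2}+(1-\chi)\,\xi_\pm\quad\text{on }\{\pm s\ge0\}.$$
Then $b$ is smooth. Because $I$ is an interval containing $1$,
$$d:=\langle\gamma',b\rangle=\chi+(1-\chi)\det F_\pm\in I.$$
The function $q=\langle b',b\rangle/d$ is smooth and vanishes for $|s|\ge4$.

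*The map.* Choose $\delta>0$ with $4\delta\sup|q|\le1$. For $|y_3|\le\delta$ define
$$h(y)=\gamma(y_1)+y_2\,t+r\,b(y_1),\qquad r=\frac{2y_3}{1+\sqrt{1+2q(y_1)y_3}} .$$
The function $r$ solves $r+qr^2/2=y_3$, so $(1+qr)\,\partial_3r=1$. Therefore
$$\det\nabla h=\big\langle\gamma'+rb'+(\partial_1r)b,\ (\partial_3r)b\big\rangle=d\,(1+qr)\,\partial_3r=d\in I .$$
For $\pm y_1\ge4$ we have $h(y)=F_\pm y$. Since $\nabla h$ is continuous and independent of $y_2$, its range is compact. Finally, replace $h$ by $y\mapsto h(2\delta y)/(2\delta)$ and take $L=2/\delta$. ∎

The hinge need not be injective. As in [MR], the constraint concerns only the determinant.

## 4. Thickening a piecewise affine map

Fix an open square $\Omega\Supset\Sigma$. Call $u:\Sigma\to\mathbb R^3$ *piecewise affine* if there are a finite triangulation of $\overline\Omega$ and affine maps $u_T:\mathbb R^2\to\mathbb R^3$ such that $u=u_T$ a.e. on $T\cap\Sigma$ for each triangle $T$. No continuity is required. Let $\mathcal F''=\Gamma\text{-}\limsup_{\rho\to0}\mathcal F_\rho$; this functional is lower semicontinuous.

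**Proposition 4.** *If $u$ is piecewise affine and $\nabla u$ has rank two a.e., then*
$$\mathcal F''(u)\le\int_\Sigma W_0(\nabla u)+S(u).$$

*Proof.* Fix $\varepsilon>0$. Changing $u_T$ on triangles that miss $\Sigma$, we may assume that every $\nabla u_T$ has rank two. Choose $F_T=(\nabla u_T|\xi_T)\in\mathcal D$ with $W(F_T)\le W_0(\nabla u_T)+\varepsilon$. Define the affine maps
$$U_T(y)=u_T(x)+y_3\,\xi_T,\qquad y=(x,y_3)\in\mathbb R^3 .$$

For each closed interior edge $e$, fix a unit normal $\nu_e$. Let $T_e^\pm$ be the adjacent triangles, with $\nu_e$ pointing into $T_e^+$, and put $j_e=u_{T_e^+}-u_{T_e^-}$. Call $e$ a *fold* if $j_e\equiv0$ on $e$, and a *crack* otherwise. On a crack, $j_e$ vanishes at no more than one point. Hence
$$S(u)=\sum_{\text{cracks}}\int_{e\cap\Sigma}\psi_0(j_e,\nu_e)\,d\mathcal H^1 .$$

*Step 1: choice of the tilts.* On a crack $e$, the function $\psi_0(j_e,\nu_e)$ is bounded, and it is upper semicontinuous as an infimum of such functions. So there is a continuous $m>\psi_0(j_e,\nu_e)$ that is arbitrarily close to it in $L^1(e)$.

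For each $x\in e$, some $\zeta$ satisfies $\psi(j_e(x),(\nu_e,\zeta))<m(x)$. By upper semicontinuity, the same $\zeta$ works near $x$. By compactness, we can cut $e$ into finitely many closed segments, on each of which one constant $\zeta$ works.

Subdivide further, and reset $\zeta=0$ on the segments not contained in $\Sigma$. The total length of their parts inside $\Sigma$ tends to zero with the mesh size, so this costs arbitrarily little.

From now on we regard the new segments as edges (they are cracks) and their endpoints as vertices. We have found constants $\zeta_e$, with $\zeta_e=0$ unless $e\subset\Sigma$, such that
$$\sum_{\text{cracks}}\int_{e\cap\Sigma}\psi\big(j_e,(\nu_e,\zeta_e)\big)\,d\mathcal H^1\le S(u)+\varepsilon. \tag{4}$$

*Step 2: the deformation.* On a fold $e$, the matrices $F_{T_e^\pm}$ agree on the direction of $e$. Let $h_e$ and $L_e$ be given by Lemma 3. Fix $L$ larger than all $L_e$ and all $|\zeta_e|$. For each interior edge fix a point $x_e\in e$, and consider the rectangle
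$$N_e=\{x+s\nu_e:\ x\in e,\ |s|\le L\rho\}.$$

Let $K$ be the union of the discs of radius $R\rho$ centred at the vertices. There are finitely many edges, and they meet only at vertices. We can therefore fix $R>L$, independent of $\rho$, such that for small $\rho$ the sets $N_e\setminus K$ are pairwise disjoint and $N_e\setminus K\subset T_e^+\cup T_e^-$.

For $y=(x,y_3)\in\Sigma_\rho$ define
$$v_\rho(y)=\begin{cases}
y, & x\in K,\\[2pt]
u_{T_e^+}(x_e)+\rho\,h_e\big((y-x_e)/\rho\big), & x\in N_e\setminus K,\ e\text{ a fold},\\[2pt]
U_{T_e^\pm}(y), & x\in N_e\setminus K,\ e\text{ a crack},\ \pm\big((x-x_e)\cdot\nu_e+\zeta_ey_3\big)>0,\\[2pt]
U_T(y), & x\in T\setminus\big(K\cup\bigcup_eN_e\big).
\end{cases}$$
Over the long sides of $N_e$, the second and third formulas agree with the fourth. The short sides of $N_e$ lie in $K$. Thus $v_\rho$ is piecewise Lipschitz, belongs to $SBV^p(\Sigma_\rho;\mathbb R^3)$, and is bounded uniformly in $\rho$. It jumps only on the cylinders over $\partial K$ and, for cracks $e$, on the tilted rectangles
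$$\Pi_e=\{(x-\zeta_ey_3\nu_e,\ y_3):\ x\in e,\ |y_3|<\rho/2\}.$$
The rescaled maps $u_\rho(x,x_3)=v_\rho(x,\rho x_3)$ converge to $u$ a.e. in $\Sigma_1$.

*Step 3: the energy.* The gradient $\nabla v_\rho$ takes values in a compact subset of $\mathcal D$ independent of $\rho$, on which $W$ is bounded. It equals $F_T$ over $T$, except on a set of volume $O(\rho^2)$. Hence
$$\frac1\rho\int_{\Sigma_\rho}W(\nabla v_\rho)\le\int_\Sigma W_0(\nabla u)+\varepsilon|\Sigma|+O(\rho).$$

The cylinders have area $O(\rho^2)$ and carry bounded jumps, so they contribute $O(\rho)$ to (1).

On $\Pi_e$, the unit normal times the area element is $(\nu_e,\zeta_e)\,d\mathcal H^1(x)\,dy_3$. Outside the cylinders, the jump across $\Pi_e$ is $j_e(x)+O(\rho)$. Only parameters $x\in e\cap\Sigma$ occur, because either $e\subset\Sigma$ or $\zeta_e=0$. By homogeneity, $\Pi_e$ contributes to (1) at most
$$\int_{-1/2}^{1/2}\int_{e\cap\Sigma}\psi\big(j_e(x)+O(\rho),(\nu_e,\zeta_e)\big)\,d\mathcal H^1(x)\,dx_3 .$$
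The integrand is bounded and $\psi$ is upper semicontinuous. Fatou's lemma and (4) give
$$\limsup_{\rho\to0}\mathcal F_\rho(u_\rho)\le\int_\Sigma W_0(\nabla u)+S(u)+\varepsilon(1+|\Sigma|).$$
Since $\varepsilon$ is arbitrary, the proposition follows. ∎

## 5. Proof of Theorem 1

Taking the infimum over $\zeta$ shows that $\psi_0$ inherits (S1) from $\psi$. It also inherits (S2) when $\psi$ satisfies it. For the continuity condition, take the infimum in $(1-\sigma)\psi(z,\cdot)\le(1+\sigma)\psi(z',\cdot)$, where $\sigma=\sigma(|z-z'|)<1$; if $\sigma\ge1$ there is nothing to prove.

### The upper bound in (a)

Since $\mathcal F''$ is lower semicontinuous, it suffices to prove
$$\mathcal F''(u)\le E(u)\qquad\text{for }u\in GSBV^p(\Sigma;\mathbb R^3). \tag{5}$$
This inequality passes from $u_k$ to $u$ whenever $u_k\to u$ in measure and $\limsup E(u_k)\le E(u)$. By Lemma 2, the bulk term of $E$ is continuous under $L^p$ convergence of gradients. We prove (5) for three successively larger classes.

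*Piecewise affine maps.* Adding $\lambda(x_1,x_2,0)$ leaves the jumps unchanged, and it makes the gradient have rank two for all but finitely many $\lambda$. Letting $\lambda\to0$, we may assume that $\nabla u$ has rank two.

In each set $\operatorname{int}T\cap\Sigma$, perform a finite filling with an almost optimal map for $Z(\nabla u_T)$. By Lemma 2, this yields piecewise affine maps $u_k\to u$ with the same jumps as $u$, with gradients of rank two, and with
$$\int_\Sigma W_0(\nabla u_k)\to\int_\Sigma\mathcal QW_0(\nabla u).$$
Proposition 4 and the lower semicontinuity of $\mathcal F''$ give (5).

*Bounded $SBV^p$ maps.* By local reflection across $\partial\Sigma$ and a partition of unity, extend $u$ to a map in $SBV^p\cap L^\infty(\Omega;\mathbb R^3)$ with $\mathcal H^1(J_u\cap\partial\Sigma)=0$. Apply (D) with $\omega=\Sigma$ and $g=\psi_0$. It remains to prove (5) for the restriction to $\Sigma$ of one of the approximating maps, say $w$.

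Triangulate $\overline\Omega$ so that the jump segments of $w$ are unions of edges, and refine by repeated midpoint subdivision. On each triangle $T$, replace $w|_T\in W^{2,\infty}$ by its affine interpolant at the vertices, using the limits from inside $T$. The resulting piecewise affine maps are continuous across all edges outside the jump segments. Their values, gradients and one-sided traces converge uniformly to those of $w$. Since $\psi_0$ is upper semicontinuous and locally bounded, the upper limit of their energies on $\Sigma$ is at most $E(w)$. This proves (5) for $w$.

*General maps.* We have $\Theta_k(u)\to u$ a.e. and $\nabla(\Theta_k(u))\to\nabla u$ in $L^p$. At $\mathcal H^1$-a.e. point of $J_u$, we have $|[\Theta_k(u)]|\le|[u]|$, and $[\Theta_k(u)]=[u]$ for large $k$. If $S(u)<\infty$, then (S1) and dominated convergence give $S(\Theta_k(u))\to S(u)$. This proves (5).

### The lower bound in (a)

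For $w\in GSBV^p(\Sigma_1;\mathbb R^3)$ and a.e. $s$, the slice $w^s=w(\cdot,s)$ belongs to $GSBV^p(\Sigma;\mathbb R^3)$ and has gradient $\nabla_\alpha w(\cdot,s)$. Up to an $\mathcal H^1$-null set, its jump set is the section of $J_w$ at height $s$, with the same jump and with normal $\nu_\alpha/|\nu_\alpha|$. For $SBV$ maps, this standard fact follows by disintegrating $(D_1w,D_2w)$ in $x_3$ with Fubini's theorem and the coarea formula. The general case follows by truncation.

By the definitions of the reduced densities,
$$W(A|\xi)\ge\mathcal QW_0(A),\qquad\psi\big(z,(\nu_\alpha,\nu_3/\rho)\big)\ge|\nu_\alpha|\,\psi_0\big(z,\nu_\alpha/|\nu_\alpha|\big),$$
where the last expression is $0$ if $\nu_\alpha=0$. The factor $|\nu_\alpha|$ is exactly the coarea factor of the function $x_3$ on $J_w$. Hence
$$\mathcal F_\rho(w)\ge\int_{-1/2}^{1/2}E(w^s)\,ds. \tag{6}$$

Now let $u_\rho\to u$ in measure, with $\liminf\mathcal F_\rho(u_\rho)<\infty$. Pass to a sequence along which the lower limit is a limit and $u_\rho\to u$ a.e. The lower bounds on $W$ and $\psi$ give, for each fixed $k$,
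$$|D_3\Theta_k(u_\rho)|(\Sigma_1)\le\int_{\Sigma_1}|\partial_3u_\rho|+2\sup|\Theta_k|\int_{J_{u_\rho}}|\nu_3|\,d\mathcal H^2=O(\rho).$$
So $D_3\Theta_k(u)=0$ for all $k$, and $u$ is independent of $x_3$. For a.e. $s$ we then have $u_\rho^s\to u$ a.e. in $\Sigma$. By (6) and Fatou's lemma,
$$\liminf_{\rho\to0}\mathcal F_\rho(u_\rho)\ge\int_{-1/2}^{1/2}\liminf_{\rho\to0}E(u_\rho^s)\,ds\ge\overline E(u).$$
This completes the proof of (a).

### Proof of (b)

By Lemma 2, (R) applies to $f=\mathcal QW_0+C$ and $g=\psi_0$. Subtracting the constant, we obtain
$$\overline E(u)=\int_\Sigma\mathcal QW_0(\nabla u)+\int_{J_u}\hat g([u],\nu_u)\,d\mathcal H^1$$
on $GSBV^p(\Sigma;\mathbb R^3)$, and $\overline E=+\infty$ elsewhere.

We have $\hat g\le g$, and every BV-elliptic function below $g$ is below $\hat g$. To conclude that $\hat g=\mathcal Bg$, it remains to check that $\hat g$ is BV-elliptic.

Given a competitor $w$ for $(z,\nu)$, insert $k$ copies of it, with the domain scaled by $1/k$, side by side along the jump line of $u_{z,\nu}$ in $Q_\nu$. The resulting maps converge in measure to $u_{z,\nu}$. They have zero gradient and the same $\hat g$-energy as $w$. The envelope in (R) with $\omega=Q_\nu$ is lower semicontinuous, so
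$$\hat g(z,\nu)\le\int_{J_w}\hat g([w],\nu_w)\,d\mathcal H^1 .$$
Thus $\hat g=\mathcal B\psi_0$ and $\overline E=\mathcal G_0$. ∎

## 6. The modulus in (S2) must not depend on the normal

This example is not used in the proof. For $\nu\in\mathbb S^1$ let
$$g(z,\nu)=2-\min\Big\{1,\frac{(1-|z|)_+}{|\nu_1|}\Big\}\ \text{ if }\nu_1\ne0,\qquad g(z,\nu)=2\ \text{ if }\nu_1=0 .$$
Extend $g$ 1-homogeneously in $\nu$, and put $\psi(z,\nu)=g(z,\nu_\alpha)+|\nu_3|$. Then $\psi$ satisfies (S1), is nondecreasing in $|z|$, and is Lipschitz in $z$ for each fixed $\nu$. So (S2) holds with a modulus depending on $\nu$. Moreover, $\psi_0=g$.

The function $1+1_{\{|z|\ge1\}}$ lies below $g$. It is BV-elliptic, because on almost every line in direction $\nu$, a competitor has either the single jump $z$ or at least two jumps. Hence $\mathcal Bg(z,e_2)=2$ for $|z|=1$.

Take $z_k=(1-1/k)z$, and unit vectors $\nu^k\to e_2$ with first component $1/k$. Then $\mathcal Bg(z_k,\nu^k)\le g(z_k,\nu^k)=1$. On the unit disc, $u_{z_k,\nu^k}\to u_{z,e_2}$ in measure, and all these maps have the same bulk energy and the same jump length. So $\mathcal G_0$ is not lower semicontinuous and cannot be a Γ-limit. Theorem 1(a) still identifies the limit as $\overline E$.

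## References

[AFP] L. Ambrosio, N. Fusco, D. Pallara, *Functions of Bounded Variation and Free Discontinuity Problems*, Oxford University Press, 2000.

[AM1] O. Anza Hafsa, J.-P. Mandallena, The nonlinear membrane energy: variational derivation under the constraint "det ∇u ≠ 0", *J. Math. Pures Appl.* 86 (2006), 100–115.

[AM2] O. Anza Hafsa, J.-P. Mandallena, The nonlinear membrane energy: variational derivation under the constraint "det ∇u > 0", *Bull. Sci. Math.* 132 (2008), 272–291.

[ARS] S. Almi, D. Reggiani, F. Solombrino, Brittle membranes in finite elasticity, *Z. Angew. Math. Mech.* 103 (2023), no. 11; arXiv:2204.04171.

[BB] H. Ben Belgacem, Relaxation of singular functionals defined on Sobolev spaces, *ESAIM Control Optim. Calc. Var.* 5 (2000), 71–85.

[BF] A. Braides, I. Fonseca, Brittle thin films, *Appl. Math. Optim.* 44 (2001), 299–323.

[CD] S. Conti, G. Dolzmann, Derivation of elastic theories for thin sheets and the constraint of incompressibility, in *Analysis, Modeling and Simulation of Multiscale Problems*, Springer, 2006, 225–247.

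[CDSZ] F. Cagnetti, G. Dal Maso, L. Scardia, C. I. Zeppieri, Γ-convergence of free-discontinuity problems, *Ann. Inst. H. Poincaré C Anal. Non Linéaire* 36 (2019), 1035–1079; arXiv:1712.07093.

[CM] S. Conti, F. Maggi, Confining thin elastic sheets and folding paper, *Arch. Ration. Mech. Anal.* 187 (2008), 1–48.

[CT] G. Cortesani, R. Toader, A density result in SBV with respect to non-isotropic energies, *Nonlinear Anal.* 38 (1999), 585–604.

[Da] B. Dacorogna, *Direct Methods in the Calculus of Variations*, 2nd ed., Springer, 2008.

[F] I. Fonseca, The lower quasiconvex envelope of the stored energy function for an elastic crystal, *J. Math. Pures Appl.* 67 (1988), 175–195.

[MR] N. P. Melillo, D. Reggiani, Fractured membranes under determinant constraints: the case of cohesive surface energies, arXiv:2603.22265 (2026).

[NPP] G. G. Nair, D. Padilla-Garza, M. Picchi Scardaoni, Nondegenerate gradient Young measures and dimension reduction for nonlinear membranes, arXiv:2609.30411 (2026).

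[T] K. Trabelsi, Modeling of a membrane for nonlinearly elastic incompressible materials via Γ-convergence, *Anal. Appl.* 4 (2006), 31–60.
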